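\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wk}{\operatorname{wk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Bigl\|#1\Bigr\|}

\begin{document}
\title[Asymptotically isometric copies of $l^1(\kappa)$]
{A note on asymptotically isometric copies of $l^1(\kappa)$ in L-embedded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfitzner proved that nonreflexive subspaces of L-embedded Banach spaces contain asymptotically isometric copies of $l^1$. We show that this is the first case of a theorem which holds for every infinite cardinal $\kappa$ and every bounded set, with complemented copies of $l^1(\kappa)$ and with the best constant. In particular, a subspace of an L-embedded space either embeds in a weakly compactly generated space or contains $l^1(\omega_1)$. We also show that almost isometric $l^1$-sequences in L-embedded spaces are asymptotically isometric without passing to a subsequence, and that in an M-embedded space the fixed point property fails on every closed bounded convex set which is not weakly compact.
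\end{abstract}
\maketitle

Dowling and Lennard \cite{DL} deduced the failure of the fixed point property in nonreflexive subspaces of $L^1[0,1]$ from the presence of asymptotically isometric copies of $l^1$. (Definitions follow below.) Building on an argument of Godefroy, Pfitzner \cite{Pf2} found such copies in all nonreflexive subspaces of L-embedded spaces. They can be taken complemented \cite{Pf1}, and sharp quantitative versions were obtained in \cite{Pf3,KPS,HKPP}. All these results concern sequences. Uncountable counterparts are known in concrete spaces, where one can work with supports. By a theorem of Rosenthal \cite{Ro1}, a subspace of an $L^1$-space either has $\sigma$-finite support or contains a complemented copy of $l^1(\omega_1)$. The weakly compactly generated preduals of von Neumann algebras and of JBW$^*$-triples are described in \cite{BHK,BHKPP}.

Here we extend Pfitzner's theorem to all infinite cardinals $\kappa$, with no further assumption on the space. Let $Y$ be a subspace of an L-embedded space $X$. Suppose that some weakly open cover of the unit ball of $Y$ has no subcover of cardinality less than $\kappa$; for $\kappa=\omega$ this means that $Y$ is not reflexive. Then for any numbers $\delta_\alpha\in\,]0,1[$, $\alpha<\kappa$, there are $x_\alpha\in Y$ with
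\begin{equation}\label{asy}
\sum_{\alpha<\kappa}(1-\delta_\alpha)|a_\alpha|
\le\Norm{\sum_{\alpha<\kappa}a_\alpha x_\alpha}
\le\sum_{\alpha<\kappa}|a_\alpha|
\qquad\text{for all }(a_\alpha)\in l^1(\kappa),
\end{equation}
and there is a quotient map from $X$ onto $l^1(\kappa)$ sending $x_\alpha$ to $(1-\delta_\alpha)e_\alpha$. This follows from our main result, Theorem \ref{main}, which determines the best $l^1(\kappa)$-constant of an arbitrary bounded subset of $X$. For $\kappa=\omega_1$ we obtain the dichotomy stated in the abstract. For $\kappa=\omega$ we answer a question from \cite[Rem.\ 1]{Pf3}. Theorem \ref{whole} removes the passage to a subsequence from \cite[Cor.\ 3]{Pf2} and thereby answers the question in \cite[Rem.\ 4]{Pf3}. At the end we consider $c_0$ and M-embedded spaces.
\medskip

A bounded family $(x_i)$ in a Banach space $X$ has \emph{lower bound} $c$ if $\norm{\sum a_ix_i}\ge c\sum|a_i|$ for all finitely supported families of scalars $(a_i)$. A sequence $(x_n)$ in the unit ball $B_X$ \emph{spans $l^1$ almost isometrically} if $(x_n)_{n\ge m}$ has lower bound $1-\delta_m$ for all $m$, where $(\delta_m)$ is some null sequence in $[0,1[$. It \emph{spans $l^1$ asymptotically} if $\norm{\sum a_nx_n}\ge\sum(1-\delta_n)|a_n|$ holds with some null sequence $(\delta_n)$ in $[0,1[$. In general the span of a sequence of the first kind need not contain a sequence of the second kind \cite{DJLT}.

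For a bounded set $A\subset X$, with $w^*$-closure $\overline A^{w^*}$ in the bidual $X''$, we use the familiar measure of weak noncompactness
\[
\wk(A)=\sup\{\dist(z,X): z\in\overline A^{w^*}\},\qquad \wk(\emptyset)=0 .
\]
For an infinite cardinal $\kappa$ we put
\[
\wk_\kappa(A)=\inf\{c: A\text{ is a union of fewer than $\kappa$ sets $W$ with }\wk(W)\le c\}.
\]
Thus $\wk_\omega=\wk$. Both quantities always refer to the ambient space $X$.
\medskip

Notation: Scalars are real or complex, subspaces are closed, and operators are bounded and linear. A cardinal is identified with the set of smaller ordinals, and $\kappa$ is always infinite. We write $[A]$ for the closed linear span of $A$ and $(e_i)$ for the unit vectors of $l^1(I)$. A \emph{quotient map} is an operator which maps the open unit ball onto the open unit ball. We call a family $(f_i)_{i\in I}$ in $X'$ \emph{admissible} if $\sum|f_i(x)|\le\norm x$ for all $x\in X$, or equivalently if $\norm{\sum a_if_i}\le\max|a_i|$ for all finitely supported $(a_i)$. These are the coordinates of the operators $X\to l^1(I)$ of norm at most one. A space has the \emph{fixed point property} if every nonexpansive self-map of a nonempty closed bounded convex subset has a fixed point. WCG stands for weakly compactly generated.

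The space $X$ is \emph{L-embedded} if $X''=X\oplus_1X_s$ for some subspace $X_s$. We denote the associated projection onto $X$ by $P$. Then $\dist(z,X)=\norm{z-Pz}$ for $z\in X''$, and $X'''=X_s^\perp\oplus_\infty X^\perp$, where $X_s^\perp$ is the range of $P'$. A space $Z$ is \emph{M-embedded} if $Z'''=Z'\oplus_1Z^\perp$. Preduals of von Neumann algebras and $H^1$ belong to the first class, while $c_0$ and the compact operators on a Hilbert space belong to the second; see \cite{HWW}. We use the principle of local reflexivity in the following form. For a finite dimensional $E\subset X'''$, a finite set $G\subset X''$ and $\eta>0$ there is an operator $R:E\to X'$ with $\norm R\le1+\eta$ and $w(Re)=e(w)$ for all $e\in E$, $w\in G$.
\medskip

The first lemma collects facts which hold in every Banach space. Part (b) is contained in \cite[Lem.\ 5]{KPS}, and part (d) rests on James' distortion argument \cite{Ja}.

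\begin{lemma}\label{basic}
Let $X$ be a Banach space and $c>0$.
\begin{itemize}
\item[(a)] If $C\subset X$ is convex, $z\in\overline C^{w^*}$ and $x\in X$, then $\dist(x,C)\le\norm{z-x}$.
\item[(b)] If $z\in X''$ is a $w^*$-cluster point of a sequence with lower bound $c$, then $\dist(z,X)\ge c$.
\item[(c)] If a bounded set $A$ contains a family $(x_\alpha)_{\alpha<\kappa}$ with lower bound $c$, then $\wk_\kappa(A)\ge c$.
\item[(d)] If a subspace $Y\subset X$ contains an isomorphic copy of $l^1(\kappa)$, then $\wk_\kappa(B_Y)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By separation there is $f\in B_{X'}$ with $\operatorname{Re}f(y-x)\ge\dist(x,C)$ for all $y\in C$. This inequality passes to $z$.

(b) Let $x\in X$ and $\eps>0$. Applying (a) to the convex hulls of two tails of the sequence, we find disjointly supported convex combinations $u,v$ within $\norm{z-x}+\eps$ of $x$. Hence $2c\le\norm{u-v}\le2\norm{z-x}+2\eps$.

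(c) If $A$ is a union of fewer than $\kappa$ sets, one of them contains infinitely many $x_\alpha$. Now use (b).

(d) Let $(x_\alpha)_{\alpha<\kappa}$ in $Y$ be equivalent to $(e_\alpha)$. For $F\subset\kappa$ with $|F|<\kappa$ let $m(F)$ be the best lower bound of $(x_\alpha)_{\alpha\notin F}$, and put $m=\sup_Fm(F)$. Then $0<m<\infty$. Given $\eps\in\,]0,1[$, fix $F$ with $m(F)>(1-\eps)m$. By recursion on $\beta<\kappa$ choose finite linear combinations $u_\beta$ of the $x_\alpha$, $\alpha\notin F$, with disjoint supports, with coefficients of $l^1$-norm one, and with $\norm{u_\beta}<(1+\eps)m$. This is possible because fewer than $\kappa$ indices are excluded at each step. The vectors $u_\beta/((1+\eps)m)$ lie in $B_Y$ and have lower bound $(1-\eps)/(1+\eps)$. By (c), $\wk_\kappa(B_Y)\ge1$. The reverse inequality is trivial.
\end{proof}

The next lemma is the core of the argument. The local reflexivity step in its proof is the one used by Pfitzner in \cite{Pf1,Pf3}. Each application of that step increases the norms slightly, so it cannot be iterated uncountably often. We therefore choose only the vectors by recursion. Each finite set of them receives its own functionals, and compactness produces a common family at the end.

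\begin{lemma}\label{select}
Let $X$ be L-embedded. For $\alpha<\kappa$ let $A_\alpha\subset X$ be bounded and let $0<d_\alpha<\wk_\kappa(A_\alpha)$. Then there are $x_\alpha\in A_\alpha$ and an admissible family $(f_\alpha)_{\alpha<\kappa}$ with $f_\alpha(x_\alpha)=d_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
For a finite set $F\subset\kappa$, call $(x_\beta)_{\beta\in F}$ \emph{good} if there is an admissible family $(f_\beta)_{\beta\in F}$ with $|f_\beta(x_\beta)|>d_\beta$ for all $\beta\in F$. The empty family is good. We choose $x_\alpha\in A_\alpha$ by recursion so that all finite subfamilies are good.

Suppose this has been done below $\alpha$. For a finite set $F\subset\alpha$, let $W_F$ consist of those $x\in A_\alpha$ for which the choice $x_\alpha=x$ would make $(x_\beta)_{\beta\in F\cup\{\alpha\}}$ fail to be good. We claim that
\begin{equation}\label{small}
\wk(W_F)\le d_\alpha .
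\end{equation}
Let $z\in X''$ satisfy $\dist(z,X)>d_\alpha$. Choose $t\in X^\perp$ with $\norm t=1$ and $|t(z)|>d_\alpha$, and let $(f_\beta)_{\beta\in F}$ witness that $(x_\beta)_{\beta\in F}$ is good. For all scalars $a_\beta$ we have
\[
\Norm{\sum_{\beta\in F}a_\beta P'f_\beta+a_\alpha t}
=\max\Bigl(\Norm{P'\sum_{\beta\in F}a_\beta f_\beta},|a_\alpha|\Bigr)
\le\max_{\beta\in F\cup\{\alpha\}}|a_\beta| .
\]
Apply local reflexivity to the span of $t$ and the $P'f_\beta$, with $G=\{z\}\cup\{x_\beta:\beta\in F\}$. The functionals
\[
g_\beta=(1+\eta)^{-1}RP'f_\beta\quad(\beta\in F),\qquad g_\alpha=(1+\eta)^{-1}Rt
\]
form an admissible family. Moreover $g_\beta(x_\beta)=f_\beta(x_\beta)/(1+\eta)$ and $z(g_\alpha)=t(z)/(1+\eta)$. For small $\eta$ we thus have $|g_\beta(x_\beta)|>d_\beta$ for $\beta\in F$, and $|z(g_\alpha)|>d_\alpha$. Hence $\{w\in X'':|w(g_\alpha)|>d_\alpha\}$ is a $w^*$-neighbourhood of $z$ which misses $W_F$. This proves \eqref{small}.

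The ordinal $\alpha$ has fewer than $\kappa$ finite subsets, also when $\kappa=\omega$. Since $d_\alpha<\wk_\kappa(A_\alpha)$, the sets $W_F$ do not cover $A_\alpha$. Any $x_\alpha\in A_\alpha$ outside their union continues the recursion.

For a finite set $F\subset\kappa$ let $K_F$ be the set of admissible families $(f_\alpha)_{\alpha<\kappa}$ with $|f_\beta(x_\beta)|\ge d_\beta$ for $\beta\in F$. It is closed in the compact space $(B_{X'},w^*)^\kappa$. It is nonempty, because a finite admissible family can be extended by zeros. As $K_{F_1}\cap K_{F_2}=K_{F_1\cup F_2}$, some family $(f_\alpha)$ belongs to all $K_F$. It remains to multiply each $f_\alpha$ by a suitable scalar of modulus at most one.
\end{proof}

We now remove the off-diagonal terms $f_\beta(x_\alpha)$. The selections below are of the kind used in Rosenthal's disjointification lemma \cite{Ro2} and in the classical free set theorems. We give the details because the errors have to be prescribed index by index.

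\begin{lemma}\label{diag}
Let $X$ be L-embedded, and let $A,B\subset X$ be bounded sets with $\wk_\kappa(A)>0$ and $\wk_\kappa(B)>0$. Let $|I|=\kappa$, and for $i\in I$ let $A_i\in\{A,B\}$ and $0<c_i<\wk_\kappa(A_i)$. Then there are $x_i\in A_i$ and an operator $T:X\to l^1(I)$ with $\norm T\le1$ and $Tx_i=c_ie_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose $b_i$ with $c_i<b_i<\wk_\kappa(A_i)$ and put $\eta_i=(b_i-c_i)/2$. It suffices to find $x_i\in A_i$ and an admissible family $(h_i)_{i\in I}$ such that
\begin{equation}\label{almost}
|h_i(x_i)|\ge b_i\qquad\text{and}\qquad\sum_{j\ne i}|h_j(x_i)|\le\eta_i\qquad\text{for all }i\in I.
\end{equation}
Indeed, we may then assume that $h_i(x_i)=b_i$. The operator $H:x\mapsto(h_i(x))$ satisfies $Hx_i=b_i(\id+U)e_i$, where $U$ is an operator on $l^1(I)$ with $\norm{Ue_i}\le\eta_i/b_i\le1/2$. So $V=(\id+U)^{-1}$ exists, $\norm V\le2$ and $V=\id-VU$. Define the diagonal operator $D$ by $De_i=(c_i/b_i)e_i$. Then
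\[
\norm{DVe_i}\le\norm{De_i}+2\norm{Ue_i}\le\frac{c_i+2\eta_i}{b_i}=1 ,
\]
so $\norm{DV}\le1$, and $T=DVH$ is as required.

\emph{First case: $\kappa>\omega$.} Choose rational numbers $d_i\in[b_i,\wk_\kappa(A_i)[$ and $\eps_i\in\,]0,\eta_i]$. The triples $\tau(i)=(A_i,d_i,\eps_i)$ form an at most countable set $\mathcal T$. Let $\Gamma$ be a disjoint union of sets $\Gamma_\tau$, $\tau\in\mathcal T$, each of cardinality $\kappa$. Lemma \ref{select} gives vectors $y_\gamma$ and an admissible family $(g_\gamma)_{\gamma\in\Gamma}$ such that $y_\gamma\in C$ and $g_\gamma(y_\gamma)=d$ whenever $\gamma\in\Gamma_{(C,d,\eps)}$. For such $\gamma$ choose a finite set $F_\gamma\subset\Gamma$ with
\[
\gamma\in F_\gamma\qquad\text{and}\qquad\sum_{\beta\notin F_\gamma}|g_\beta(y_\gamma)|\le\eps .
\]

Call $\Lambda\subset\Gamma$ a $\Delta$-set if all the intersections $F_\beta\cap F_\gamma$, for distinct $\beta,\gamma\in\Lambda$, equal one finite set, its root. By the $\Delta$-system lemma \cite[Ch.\ II, \S1]{Ku}, every subset of $\Gamma$ of regular uncountable cardinality contains a $\Delta$-set of the same cardinality. Put $\mu=\omega$ if $\kappa$ is regular and $\mu=\operatorname{cf}\kappa$ otherwise. In both cases $\mu<\kappa$, and $\kappa$ is the supremum of at most $\mu$ regular uncountable cardinals. Hence in each $\Gamma_\tau$ we can select at most $\mu$ $\Delta$-sets whose union has cardinality $\kappa$. Let $\Gamma'$ be the union of all the selected $\Delta$-sets, with all their roots removed. Then $|\Gamma'\cap\Gamma_\tau|=\kappa$ for every $\tau$. Each $\beta\in\Gamma'$ belongs to $F_\gamma$ for at most one $\gamma$ from each selected $\Delta$-set, hence for at most $\mu$ indices $\gamma\in\Gamma'$.

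Identify $I$ with $\kappa$. Choose by recursion $\gamma(i)\in\Gamma'\cap\Gamma_{\tau(i)}$ such that $\gamma(i)\notin F_{\gamma(j)}$ and $\gamma(j)\notin F_{\gamma(i)}$ for all $j<i$. This is possible since each $j<i$ excludes at most $\mu$ candidates. Then $x_i=y_{\gamma(i)}$ and $h_i=g_{\gamma(i)}$ satisfy \eqref{almost}.

\emph{Second case: $\kappa=\omega$.} Let $I=\N=\{1,2,\ldots\}$. Lemma \ref{select} gives an operator $T_0:X\to l^1$ with $\norm{T_0}\le1$ and vectors $y_n$, lying in $A$ for odd $n$ and in $B$ for even $n$, such that $(T_0y_n)_n$ tends to $\wk(A)$ along the odd integers and to $\wk(B)$ along the even integers. Choose infinite sets $N_A$ of odd and $N_B$ of even integers along which $T_0y_n$ converges coordinatewise. Let $E\subset l^1$ be the span of the two limits.

Let $\pi_m$ be the projection of $l^1$ onto the first $m$ coordinates. Fix $m$ such that $\pi_m$ is injective on $E$, and a linear map $L:\pi_ml^1\to E$ with $L\pi_mv=v$ for $v\in E$. Choose $m'\ge m$ with $\norm{(\id-\pi_{m'})L}\le1$ and put
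\[
S=(\id-\pi_{m'})(\id-L\pi_m).
\]
Then $\norm{Sa}\le\norm{a-\pi_{m'}a}+\norm{\pi_ma}\le\norm a$, so the coordinates $g_k$ of $ST_0$ form an admissible family. The operator $S$ vanishes on $E$, and each coordinate of $Sa$ depends on finitely many coordinates of $a$. Therefore $g_k(y_n)\to0$ for each $k$, as $n\to\infty$ in $N_A\cup N_B$. Since $\id-S$ has finite rank, we also have $g_n(y_n)-(T_0y_n)_n\to0$. Finally, $g_k(y_n)\to0$ as $k\to\infty$, for each $n$.

We can thus choose $n_1<n_2<\cdots$, with $n_j\in N_A$ if $A_j=A$ and $n_j\in N_B$ otherwise, such that
\[
|g_{n_j}(y_{n_j})|\ge b_j,\qquad
\sum_{i<j}|g_{n_i}(y_{n_j})|\le\frac{\eta_j}2,\qquad
|g_{n_j}(y_{n_i})|\le2^{-j}\eta_i\quad\text{for }i<j.
\]
Then $x_j=y_{n_j}$ and $h_j=g_{n_j}$ satisfy \eqref{almost}.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $A$ be a bounded subset of an L-embedded Banach space $X$, and let $\kappa$ be an infinite cardinal. Suppose that $0<c_\alpha<\wk_\kappa(A)$ for all $\alpha<\kappa$. Then there are $x_\alpha\in A$ and a quotient map $T:X\to l^1(\kappa)$, whose restriction to $[A]$ is also a quotient map, such that
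\[
Tx_\alpha=c_\alpha e_\alpha\qquad\text{for all }\alpha<\kappa .
\]
In particular $\norm{\sum a_\alpha x_\alpha}\ge\sum c_\alpha|a_\alpha|$ for all $(a_\alpha)\in l^1(\kappa)$. If $c=\inf c_\alpha>0$, then $X$ admits a projection of norm at most $c^{-1}\sup\norm{x_\alpha}$ onto the closed span of the $x_\alpha$.

The constant is optimal for every $A$: no family in $A$ indexed by $\kappa$ has a lower bound greater than $\wk_\kappa(A)$.
\end{theorem}

\begin{proof}
Put $Y=[A]$. Lemma \ref{diag}, applied with $B=A$ and constant $c_i$, shows that $Y$ contains an isomorphic copy of $l^1(\kappa)$. By Lemma \ref{basic}(d), $\wk_\kappa(B_Y)=1$.

Now apply Lemma \ref{diag} with $B=B_Y$ and $I=\kappa\times\{0,1,2,\ldots\}$. To the index $(\alpha,0)$ we assign the set $A$ and the number $c_\alpha$. To $(\alpha,n)$, $n\ge1$, we assign $B_Y$ and $1-2^{-n}$. Compose the resulting operator with the map $l^1(I)\to l^1(\kappa)$, $e_{(\alpha,n)}\mapsto e_\alpha$. (Grouping coordinates in this way is an idea of Dowling \cite{Do}.) We obtain $T:X\to l^1(\kappa)$ with $\norm T\le1$, and vectors $x_\alpha\in A$ and $y_{\alpha,n}\in B_Y$, such that
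\[
Tx_\alpha=c_\alpha e_\alpha,\qquad Ty_{\alpha,n}=(1-2^{-n})e_\alpha .
\]
If $a\in l^1(\kappa)$ and $\norm a<1-2^{-n}$, then $a$ is the image of $(1-2^{-n})^{-1}\sum_\alpha a_\alpha y_{\alpha,n}$, which lies in the open unit ball of $Y$. So $T|_Y$ and $T$ are quotient maps. The projection is $x\mapsto\sum c_\alpha^{-1}(Tx)_\alpha x_\alpha$. The last assertion is Lemma \ref{basic}(c).
\end{proof}

Let $\kappa=\omega$. If $A$ is the range of a net in $B_X$ which $w^*$-converges to a norm one element of $X_s$, then $\wk(A)=1$, and we recover \cite[Th.\ 2]{Pf2}. Next let $A$ be the range of a sequence $(x_n)$ equivalent to the basis of $l^1$. By Theorem \ref{main}, $\wk(A)$ is the supremum of the lower bounds of its subsequences, which is denoted by $\tilde c_J(x_n)$ in \cite{Pf3}. Choose $c_k\to\wk(A)$. After reordering, the coordinates $f_k$ of $T$ and a subsequence $(x_{p_k})$ satisfy
\[
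\Norm{\sum a_kf_k}=\sup|a_k|,\qquad f_k(x_{p_k})\to\tilde c_J(x_n),\qquad f_k(x_{p_l})=0\quad\text{for }l\ne k,
\]
where $(a_k)\in l^\infty$ is arbitrary and the series is $w^*$-convergent. The main theorem of \cite{Pf3} gives this with $l<k$ in place of $l\neq k$; the case $l>k$ is left open in \cite[Rem.\ 1]{Pf3}.

For subspaces the theorem takes the following form.

\begin{corollary}\label{sub}
Let $Y$ be a subspace of an L-embedded space $X$, and let $\kappa$ be an infinite cardinal. The following are equivalent.
\begin{itemize}
\item[(i)] Some weakly open cover of $B_Y$ has no subcover of cardinality less than $\kappa$.
\item[(ii)] $Y$ contains an isomorphic copy of $l^1(\kappa)$.
\item[(iii)] For any $\delta_\alpha\in\,]0,1[$, $\alpha<\kappa$, there are $x_\alpha\in B_Y$ satisfying \eqref{asy} and a quotient map $T:X\to l^1(\kappa)$ with $Tx_\alpha=(1-\delta_\alpha)e_\alpha$.
\item[(iv)] $l^1(\kappa)$ is isometric to a quotient of $Y$.
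\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{basic}(d) and Theorem \ref{main}, (ii) implies (iii) and (iv). Each of these implies (ii), by taking constant $\delta_\alpha$ or by lifting the unit vectors. The unit vectors of $l^1(\kappa)$ form a weakly closed discrete set, so (ii) implies (i).

Suppose that (ii) fails. Then $\wk_\kappa(B_Y)=0$ by Theorem \ref{main}. If $\kappa=\omega$, this says that $B_Y$ is weakly compact, and (i) fails. If $\kappa>\omega$, there is an infinite cardinal $\lambda<\kappa$ whose successor $\lambda^+$ satisfies $\wk_{\lambda^+}(B_Y)<1$. By Lemma \ref{basic}(d), $Y$ does not contain $l^1(\lambda^+)$, so Theorem \ref{main} gives $\wk_{\lambda^+}(B_Y)=0$. Thus for each $n$ the ball $B_Y$ is covered by a family $\mathcal K_n$ of at most $\lambda$ $w^*$-compact subsets of $\overline{B_Y}^{w^*}$, all of whose points are within distance $1/n$ of $X$.

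We finish with a standard compactness argument. Let $\mathcal U$ be a cover of $B_Y$ by $w^*$-open subsets of $X''$. For $y\in B_Y$ choose sets $K_n\in\mathcal K_n$ containing $y$. The compact set $\bigcap K_n$ lies in $X\cap\overline{B_Y}^{w^*}=B_Y$, so it is covered by finitely many members of $\mathcal U$. These members cover $K_1\cap\dots\cap K_n$ for some $n$. There are at most $\lambda$ such finite intersections. Hence $\mathcal U$ has a subcover of cardinality at most $\lambda$, and (i) fails.
\end{proof}

For $\kappa=\omega_1$ we can use a theorem of Fabian, Montesinos and Zizler \cite{FMZ}: \emph{a Banach space $Y$ is a subspace of a WCG space if and only if, for each $\eps>0$, $B_Y$ is a countable union of sets whose $w^*$-closures in $Y''$ lie in $Y+\eps B_{Y''}$.} (The complex case follows from the real one, since being a subspace of a WCG space is equivalent to $(B_{Y'},w^*)$ being an Eberlein compact.)

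\begin{corollary}\label{wcg}
For a subspace $Y\ne\{0\}$ of an L-embedded space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $Y$ contains no isomorphic copy of $l^1(\omega_1)$.
\item[(ii)] $Y$ is a subspace of a WCG space.
\item[(iii)] $Y$ is Lindel\"of in its weak topology.
\item[(iv)] The norm of $Y$ is G\^ateaux differentiable at some point.
\end{itemize}
If these conditions fail, then $Y$ fails the fixed point property in every equivalent norm.
\end{corollary}

\begin{proof}
Corollary \ref{sub} shows that (i) and (iii) are equivalent. If (i) holds, then $\wk_{\omega_1}(B_Y)=0$ by Theorem \ref{main}. Lemma \ref{basic}(a) gives $\dist(z,Y)\le2\dist(z,X)$ for $z\in\overline{B_Y}^{w^*}$, so (ii) follows from the theorem just quoted. Subspaces of WCG spaces are weak Asplund spaces (see \cite{Fa}), hence (ii) implies (iv).

Suppose the norm is G\^ateaux differentiable at $y\in Y$, and let $\eps>0$. Then $B_Y$ is the union of the sets
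\[
W_n=\{x\in B_Y:\norm{ny+x}+\norm{ny-x}\le2\norm{ny}+2\eps\},\qquad n\in\N .
\]
For $z\in\overline{W_n}^{w^*}$, the L-decomposition and the $w^*$-lower semicontinuity of the norm give
\[
2\norm{ny}+2\norm{z-Pz}\le\norm{ny+z}+\norm{ny-z}\le2\norm{ny}+2\eps .
\]
So $\wk(W_n)\le\eps$. Thus $\wk_{\omega_1}(B_Y)=0$, and (i) follows from Lemma \ref{basic}(d).

The last assertion holds because $l^1(\omega_1)$ has no equivalent norm with the fixed point property \cite{DLT1}.
\end{proof}

Two natural strengthenings are false. First, $Y$ itself need not be WCG in Corollary \ref{wcg}: Rosenthal \cite{Ro3} found a subspace of $L^1(\mu)$, $\mu$ finite, which is not WCG. Second, one cannot allow $c_\alpha=\wk_\kappa(A)$ in Theorem \ref{main}, or $\delta_\alpha=0$ in \eqref{asy}, even for two indices and however large $\kappa$ is. To see this, give $l^1(\kappa)$ the strictly convex norm $\norm x_1+\norm{jx}_2$, where $j:l^1(\kappa)\to l^2(\kappa)$ is the inclusion (cf.\ \cite[III.2.12]{HWW}). The bidual norm is $\norm z_1+\norm{j''z}_2$, and $j''$ vanishes on $c_0(\kappa)^\perp$. So this space is L-embedded, but it contains no isometric copy of $l^1_2$.
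\medskip

By \cite[Cor.\ 3]{Pf2}, an almost isometric $l^1$-sequence in an L-embedded space has an asymptotic subsequence. It turns out that no terms need to be discarded. The proof combines Godefroy's lower semicontinuity argument \cite[IV.2.5]{HWW} with the familiar device of averaging over skipped blocks.

\begin{theorem}\label{whole}
In an L-embedded space $X$, every sequence which spans $l^1$ almost isometrically spans $l^1$ asymptotically.
\end{theorem}

\begin{proof}
Let $(x_n)$ span $l^1$ almost isometrically, with constants $\delta_m$. We claim that for every finite dimensional $E\subset X$ and every $\eps>0$ there is $m$ such that
\begin{equation}\label{gap}
\Norm{y+\sum_{n\ge m}a_nx_n}\ge(1-\eps)\Bigl(\norm y+\sum_{n\ge m}|a_n|\Bigr)
\end{equation}
for all $y\in E$ and all finitely supported $(a_n)$. Otherwise there are successive blocks $u_k$ of $(x_n)$ with coefficients of $l^1$-norm one, vectors $y_k\in E$ and numbers $t_k\ge0$ such that $\norm{y_k}+t_k=1$ and $\norm{y_k+t_ku_k}<1-\eps$. We may assume that $y_k\to y$ and $t_k\to t$. Let $z$ be a $w^*$-cluster point of $(u_k)$; then $\norm{y+tz}\le1-\eps$. Lemma \ref{basic}(b), applied to the tails of $(u_k)$, gives $\norm{z-Pz}\ge1\ge\norm z$. Hence $z\in X_s$ and $\norm z=1$, so $\norm{y+tz}=\norm y+t=1$. This contradiction proves the claim.

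Choose $1=m_1<m_2<\cdots$ such that \eqref{gap} holds for $E=[\{x_n:n<m_k\}]$, $\eps=2^{-k}$ and $m=m_{k+1}$. Fix a finitely supported sequence $(a_n)$ and put
\[
s_k=\sum_{m_k\le n<m_{k+1}}|a_n|,\qquad
D_k=\sum_{j<k}s_j-\Norm{\sum_{n<m_k}a_nx_n}.
\]
Let $k<l$. Omitting the $k$-th block from $\sum_{n<m_l}a_nx_n$ changes the norm by at most $s_k$, and \eqref{gap} applies to what remains. This yields
\begin{equation}\label{defect}
D_l\le D_k+2s_k+2^{-k}\sum_{j<l}s_j .
\end{equation}
For $i\ge0$ let $J_i=\{k:2^i\le k<2^{i+1}\}$, and let $M_i$ be the arithmetic mean of the $D_k$, $k\in J_i$. Averaging \eqref{defect} over $k\in J_i$ and $l\in J_{i+1}$, we get
\begin{equation}\label{mean}
M_{i+1}\le M_i+2^{1-i}\sum_{j\in J_i}s_j+2^{-i-1}\sum_{j<2^{i+2}}s_j .
\end{equation}
Fix $p$ with $\delta_1+2^{2-p}<1$. We have $M_p\le\delta_1\sum_{j<2^{p+1}}s_j$, while $M_i=\sum|a_n|-\norm{\sum a_nx_n}$ for large $i$. Summing \eqref{mean} over $i\ge p$ therefore gives
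\[
\sum|a_n|-\Norm{\sum a_nx_n}\le\sum_{q\ge0}\rho_q\sum_{j\in J_q}s_j,
\qquad
\rho_q=\begin{cases}\delta_1+2^{2-p}&\text{if }q\le p,\\ 2^{2-q}&\text{if }q>p.\end{cases}
\]
The numbers $\rho_q$ do not depend on $(a_n)$, lie in $]0,1[$ and tend to $0$. Each of them multiplies only finitely many of the $|a_n|$. This is the required estimate.
\end{proof}

By the Hahn--Banach theorem, such a sequence therefore admits a functional $f\in B_{X'}$ with $f(x_n)\to1$. So all $w^*$-cluster points of the whole sequence attain their norm, even at a common functional. This answers the question in \cite[Rem.\ 4]{Pf3}. For complementation, however, a subsequence is still needed. The $l^1$-sum of the real spaces $l^\infty_{2^n}$ is L-embedded \cite[IV.1.5]{HWW} and contains the $l^1$-sum of the spaces $l^1_n$ isometrically. This copy of $l^1$ is not complemented, since the projection constants of the $l^1_n$ are unbounded.
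\medskip

We finally consider $c_0$ and M-embedded spaces. By \cite[Prop.\ 6]{Pf2}, an M-embedded space whose dual contains $l^1$ contains an asymptotically isometric copy of $c_0$. The uncountable analogue is false even isomorphically. Let $\kappa>\omega$, and let $Z$ consist of all pairs $(a,(b_n))$ with $a\in c_0(\kappa)$, $b_n\in l^2(\kappa)$, $\norm{b_n-a}_\infty\to0$ and $\norm{b_n}_2/n\to0$. With the norm
\[
\max\bigl(\norm a_\infty,\ \sup_n\norm{b_n-a}_\infty,\ \sup_n\norm{b_n}_2/n\bigr),
\]
$Z$ is a subspace of a $c_0$-sum of M-embedded spaces, hence M-embedded \cite[III.1.6]{HWW}. The map $(a,(b_n))\mapsto a$ is a quotient map onto $c_0(\kappa)$, as one sees by letting $b_n$ retain $n$ coordinates of $a$ of largest modulus. So $Z'$ contains $l^1(\kappa)$. On the other hand, the countably many maps $(a,(b_n))\mapsto b_k$ separate the points of $Z$. An operator $S$ from $c_0(\omega_1)$ to a Hilbert space satisfies $\sum\norm{Se_\alpha}^2\le\norm S^2$ by the parallelogram law, so it vanishes on all but countably many unit vectors. Hence $Z$ does not contain $c_0(\omega_1)$.

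The fixed point statement for M-embedded spaces can nevertheless be improved. In \cite{Pf2} it is shown that a nonreflexive M-embedded space has \emph{some} closed bounded convex subset without the fixed point property. Dowling, Lennard and Turett \cite{DLT2} proved that in $c_0$ \emph{every} closed bounded convex set which is not weakly compact is such a subset. We extend their theorem to all M-embedded spaces. We keep their idea of mapping into the closed convex hull of a sequence which behaves like the summing basis.

\begin{proposition}\label{fix}
Let $C$ be a closed bounded convex subset of an M-embedded space $Z$. If $C$ is not weakly compact, there is a map $f:Z\to C$ without fixed points such that $\norm{f(x)-f(y)}<\norm{x-y}$ whenever $x\ne y$.
\end{proposition}

\begin{proof}
Choose $z\in\overline C^{w^*}\setminus Z$. After rescaling $C$ we may assume that $\dist(z,Z)=1$.

We begin with an observation. Let $\Omega$ be a convex $w^*$-open neighbourhood of $z$. For $l\le L$ let $u_l\in Z$, and let $s_l,r_l$ be scalars with $\max(\norm{u_l+s_lz},|r_l|)<\rho$. Then there is $y\in C\cap\Omega$ such that all the vectors
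\[
v_l(y)=u_l+s_ly+r_l(z-y)\in Z''
\]
have norm less than $\rho$. Indeed, let $y$ tend to $z$ in the $w^*$-topology along a net in $C\cap\Omega$. For $\phi\in Z'$ and $\psi\in Z^\perp$ we have
\[
(\phi+\psi)(v_l(y))\to(u_l+s_lz)(\phi)+r_l\psi(z).
\]
Since $|\psi(z)|\le\norm\psi$ and $\norm{\phi+\psi}=\norm\phi+\norm\psi$, the tuple $(v_l(y))_{l\le L}$ is $w^*$-convergent in the bidual of $l^\infty_L(Z'')$ to an element of norm less than $\rho$. The tuples with $y\in C\cap\Omega$ form a convex set, so Lemma \ref{basic}(a) with $x=0$ proves the observation.

Put $\eps_n=8^{-n}$. We construct $y_0,y_1,\ldots$ in $C$ and $\phi_1,\phi_2,\ldots$ in $B_{Z'}$ such that $|z(\phi_n)-1|<\eps_n$,
\begin{equation}\label{tri}
|\phi_n(y_k)|<\eps_n\quad\text{for }k<n,\qquad |\phi_n(y_k)-1|<\eps_n\quad\text{for }k\ge n,
\end{equation}
and such that, for $n\ge0$ and $(a_1,\ldots,a_{n+1})\ne0$,
\begin{equation}\label{sum}
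\Norm{\sum_{i=1}^na_i(y_i-y_{i-1})+a_{n+1}(z-y_n)}<\max_{i\le n+1}(1+\eps_i)|a_i| .
\end{equation}
The observation provides $y_0\in C$ with $\norm{z-y_0}<1+\eps_1$. Suppose that $y_0,\ldots,y_n$ and $\phi_1,\ldots,\phi_n$ have been found. There is $\psi\in Z^\perp$ with $\norm\psi=\psi(z)=1$. By Goldstine's theorem we can therefore choose $\phi_{n+1}\in B_{Z'}$ with $|z(\phi_{n+1})-1|<\eps_{n+1}$ and $|\phi_{n+1}(y_k)|<\eps_{n+1}$ for $k\le n$. Put
\[
\Omega=\{w\in Z'':|w(\phi_i)-1|<\eps_i\text{ for }i\le n+1\}.
\]
Let $\Sigma$ be the compact set of all $a=(a_1,\ldots,a_{n+2})$ with $\max(1+\eps_i)|a_i|=1$, and put $u(a)=\sum_{i=1}^na_i(y_i-y_{i-1})-a_{n+1}y_n$. By \eqref{sum} there is $\rho<1$ such that $\max(\norm{u(a)+a_{n+1}z},|a_{n+2}|)<\rho$ on $\Sigma$. The maps
\[
a\mapsto\norm{u(a)+a_{n+1}y+a_{n+2}(z-y)},\qquad y\in C,
\]
have a common Lipschitz constant because $C$ is bounded. Applying the observation to a sufficiently fine finite net in $\Sigma$, we find $y=y_{n+1}\in C\cap\Omega$ for which this map is less than $1$ on all of $\Sigma$. This is \eqref{sum} for $n+1$, and the construction is complete.

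Next we show that $\phi_n(x)\to0$ for every $x\in Z$. Let $w\in Z''$ be a $w^*$-cluster point of $(y_k)$. By \eqref{sum}, $\norm{w-y_k}\le1+\eps_{k+1}$, so $\dist(w,Z)\le1$. By \eqref{tri}, $w(\phi_n)\to1$. Let $\phi+\psi$, with $\phi\in Z'$ and $\psi\in Z^\perp$, be any $w^*$-cluster point of $(\phi_n)$ in $Z'''$. By \eqref{tri}, $\phi(y_k)=0$ for all $k$. Hence $w(\phi)=0$ and $\psi(w)=1$. It follows that $\norm\psi\ge1\ge\norm\phi+\norm\psi$, so $\phi=0$, as required.

For $x\in Z$ define
\[
t_1(x)=1,\qquad t_{n+1}(x)=\min\bigl(t_n(x),(1-\eps_n)|\phi_n(x)|\bigr).
\]
The sequence $(t_n(x))$ decreases to $0$, and $t_n$ is $(1-\eps_n)$-Lipschitz. Put
\[
f(x)=\sum_{n\ge1}(t_n(x)-t_{n+1}(x))\,y_n=y_0+\sum_{n\ge1}t_n(x)(y_n-y_{n-1}).
\]
The first expression shows that $f(x)\in C$. The second one and \eqref{sum} give, for $x\ne y$,
\[
\norm{f(x)-f(y)}\le\max_n(1+\eps_n)|t_n(x)-t_n(y)|<\norm{x-y},
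\]
where the maximum exists because the terms tend to $0$. If $f(x)=x$, then \eqref{tri} gives $|\phi_n(x)-t_n(x)|\le\eps_n$, and therefore $t_{n+1}(x)\ge t_n(x)-2\eps_n$. Thus $t_n(x)\ge1-2\sum_k\eps_k=5/7$ for all $n$, which contradicts $t_n(x)\to0$.
\end{proof}

\end{document}
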